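# Short proofs of the Geronimo–Woerdeman theorems on the bicircle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geronimo and Woerdeman parametrized the positive moment functionals on the bicircle by recurrence coefficients. They also showed that one of these coefficients vanishes exactly when the moments are those of $1/|p|^2$ for a stable polynomial $p$. We give short, self-contained proofs of both theorems. The first reduces to a Schur complement in one Gram matrix. For the second, stability and moment matching come from a one-variable lemma, applied first in $z$ and then in $w$. No Christoffel–Darboux formula is needed.

## 1. Statements

The paper [GW] has two principal results, Theorems 6.1 and 7.2. We prove both, and deduce its Theorems 7.3 and 7.7.

### Notation

Put

$$P_{i,j}=\operatorname{span}\{z^aw^b:0\le a\le i,\ 0\le b\le j\},\qquad \Pi_{i,j}=\operatorname{span}\{z^aw^b:|a|\le i,\ |b|\le j\}.$$

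These spaces are zero if an index is negative. Conjugation is taken on $\mathbb T^2$, so $\bar z=1/z$ and $\bar w=1/w$. Normalized Lebesgue measure on $\mathbb T$ or $\mathbb T^2$ is denoted by $\sigma$. A polynomial is *stable* if it has no zeros in the closed bidisk.

Let $\mathcal L$ be a Hermitian linear functional on $\Pi_{i,j}$, meaning that $\mathcal L(\bar f)=\overline{\mathcal L(f)}$. It defines a Hermitian form $\langle f,g\rangle=\mathcal L(f\bar g)$ on $P_{i,j}$. We call $\mathcal L$ *positive* if this form is positive definite. For columns of polynomials we write $\langle X,Y\rangle=\mathcal L(XY^*)$.

If $\mathcal L$ is positive, lexicographic Gram–Schmidt gives a column $\Phi_{i,j}$ whose entries are an orthonormal basis of $P_{i,j}\ominus P_{i-1,j}$. It is normalized by

$$\Phi_{i,j}\equiv\Lambda_{i,j}\,z^i(w^j,\dots,w,1)^{\mathsf T}\pmod{P_{i-1,j}},$$

where $\Lambda_{i,j}$ is upper triangular with positive diagonal.

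A tilde exchanges the roles of the two variables. Thus $\Psi_{i,j}:=\tilde\Phi_{i,j}$ is an orthonormal basis of $P_{i,j}\ominus P_{i,j-1}$. The two columns have the same first entry $\phi_{i,j}$, which is orthogonal to every monomial of $P_{i,j}$ except $z^iw^j$.

The *reflection* $X_{i,j}^r=z^iw^j\overline{X_{i,j}}$, taken entrywise, is antiunitary on $P_{i,j}$. Hence $\Phi^r_{i,j}$ and $\Psi^r_{i,j}$ are orthonormal bases of $P_{i,j}\ominus zP_{i-1,j}$ and $P_{i,j}\ominus wP_{i,j-1}$.

We often omit the subscript $(i,j)$. The coefficients at level $(i,j)$ are

$$E=\langle z\Phi_{i-1,j},\Phi^r_{i-1,j}\rangle,\qquad K=\langle\Phi_{i,j-1},\Psi_{i-1,j}\rangle,\qquad K^1=\langle w\Phi_{i,j-1},\Psi^r_{i-1,j}\rangle .$$

These are $\hat E,\mathcal K,\mathcal K^1$ in [GW]. We also put

$$Y=\Phi_{i,j-1}-K\Psi_{i-1,j},\qquad N=\langle w\Phi_{i,j-1},Y\rangle,$$

and, when $\|K\|<1$,

$$h=\big(K^1K^{1*}+N(I-KK^*)^{-1}N^*\big)_{11}.$$

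The *parameters* of $\mathcal L$ are $u_{0,0}=\mathcal L(1)$ and, for $i,j\ge1$,

$$u_{i,0}=E_{i,0},\qquad u_{0,j}=\tilde E_{0,j},\qquad \bar u_{i,j}=(K^1)_{11},\qquad u_{-i,j}=\big(\Lambda_{i,j-1}^{-1}K(\tilde\Lambda_{i-1,j}^{*})^{-1}\big)_{ji},$$

together with $u_{-i,-j}=\bar u_{i,j}$. (At level $(1,1)$, [GW] drops the positive scalars $\Lambda,\tilde\Lambda$. Either convention works below.)

### The theorems

**Theorem A** ([GW, Theorem 6.1]). *Let $u_{i,j}$, for $|i|\le n$ and $|j|\le m$, be complex numbers with $u_{-i,-j}=\bar u_{i,j}$. They determine $K_{i,j}$ and $h_{i,j}$ level by level, until one of the inequalities*

$$u_{0,0}>0,\quad |u_{i,0}|<1,\quad |u_{0,j}|<1,\quad \|K_{i,j}\|<1,\quad h_{i,j}<1\qquad(1\le i\le n,\ 1\le j\le m)\tag{1}$$

*fails. They are the parameters of a positive functional on $\Pi_{n,m}$ if and only if all of (1) hold. This functional is unique.*

In [GW, §5], the quantities in (1) and the vector polynomials are generated by a matrix algorithm, in which $h_{i,j}$ is called $(e_1^j)^{\mathsf T}H^3_{i,j}e_1^j$. The appendix proves that this algorithm returns exactly our $K$, $h$, $\Phi$ and $\Psi$. So Theorem A holds in its literal original form, including the orthonormality relations [GW, (6.2)].

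From now on let $n,m\ge1$, except in Theorem A.

**Theorem B** ([GW, Theorem 7.2]). *Let $\mathcal L$ be positive on $\Pi_{n,m}$. If $K_{n,m}=0$, then $p=\phi^r_{n,m}$ is stable and*

$$\mathcal L(f)=\int_{\mathbb T^2}\frac{f}{|p|^2}\,d\sigma\qquad(f\in\Pi_{n,m}).\tag{2}$$

*Conversely, if (2) holds for some stable $p\in P_{n,m}$, then $K_{n,m}=0$.*

### Earlier proofs, and what is new

The theorems are due to Geronimo and Woerdeman. The contribution here is the proofs.

**Theorem A.** The only earlier proof I know is the original one, which [GB] also cites. It first builds polynomials from the recurrences. It then uses identities among the recurrence matrices to check that the overdetermined conditions on $\mathcal L$ are consistent, and that the polynomials are orthonormal.

We extend the functional first, without asking for positivity. There is then no consistency to check, and positivity is read from one Gram matrix. Schur complements are standard in extension problems [BW]; the point is a basis in which they give exactly (1). Recurrences appear only in the appendix, to match the formulas of [GW].

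**Theorem B.** This goes back to [GW04], which [GW] cites for the essential step in each direction. Knese [K08] used reproducing kernels to prove the converse and the stability of $p$. His stability proof uses a two-variable Christoffel–Darboux identity and an analysis of possible boundary zeros. Moment matching is treated in that framework in [K10]. The converse is reworked in [GIK11], and generalizations are proved in [GI, GIK13].

All proofs of the direct half that I know pass through a Christoffel–Darboux or sums-of-squares identity. Ours does not. We attach to $\mathcal L$ a norm on each slice $z=\alpha$, and observe that $K_{n,m}=0$ makes multiplication by $w$ isometric in these norms. This gives (2) and excludes zeros on the torus in a single step.

Our proof of the converse condenses an idea from [K08, GIK11]. One formula replaces their families of kernels and the accompanying spanning arguments.

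No result of these papers is used below.

## 2. Proof of Theorem A

The definitions of $E,K,K^1,N,h$ and of the parameters at level $(i,j)$ involve only polynomials from lower levels. They therefore make sense for *every Hermitian* functional on $\Pi_{i,j}$ that is positive on $\Pi_{i-1,j}$ and $\Pi_{i,j-1}$. For $h$ we also need $\|K\|<1$.

We construct $\mathcal L$ by induction on $i+j$, starting with $\mathcal L(1)=u_{0,0}$. Let $i,j\ge1$, and suppose that $\mathcal L$ is defined and positive on $\Pi_{i-1,j}$ and $\Pi_{i,j-1}$.

**Step 1. Exactly one Hermitian extension to $\Pi_{i,j}$ has the prescribed parameters $u_{\pm i,j}$.**

An extension is a free choice of the two numbers $s=\mathcal L(z^iw^{-j})$ and $t=\mathcal L(z^iw^j)$. Let $\pi z^i$ and $\pi w^j$ be the orthogonal projections of $z^i$ and $w^j$ onto $P_{i-1,j-1}$. These are already known. The last entries of $\Lambda_{i,j-1}^{-1}\Phi_{i,j-1}$ and $\tilde\Lambda_{i-1,j}^{-1}\Psi_{i-1,j}$ are $z^i-\pi z^i$ and $w^j-\pi w^j$. Hence

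$$\begin{aligned}
u_{-i,j}&=\langle z^i-\pi z^i,\ w^j-\pi w^j\rangle=s-\langle\pi z^i,\pi w^j\rangle,\\
\bar u_{i,j}&=\mathcal L\big(z^{1-i}w^{1-j}\phi_{i,j-1}\phi_{i-1,j}\big)=ct+d.
\end{aligned}$$

Here $c>0$ is a product of leading coefficients, and $d$ involves only known moments. These equations have a unique solution $(s,t)$. The resulting extension defines $K$, and also $h$ if $\|K\|<1$.

**Step 2. This extension is positive if and only if $\|K\|<1$ and $h<1$.**

Consider the list

$$\text{an orthonormal basis of }wP_{i-1,j-1},\qquad \Psi^r_{i-1,j},\qquad Y,\qquad w\phi_{i,j-1}.$$

The first two groups form an orthonormal basis of $P_{i-1,j}$. The remaining polynomials have the distinct leading monomials $z^iw^b$, $0\le b\le j$. So the list is a basis of $P_{i,j}$.

By its definition, $Y$ is orthogonal to $P_{i-1,j-1}$ and to $\Psi_{i-1,j}$, hence to $P_{i-1,j}$. Moreover $\langle Y,Y\rangle=I-KK^*$. The polynomial $w\phi_{i,j-1}$ is a unit vector orthogonal to $wP_{i-1,j-1}$. If $x$ and $y$ are the first rows of $K^1$ and $N$, the Gram matrix of the list is therefore

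$$\begin{pmatrix}I&0&0&0\\0&I&0&x^*\\0&0&I-KK^*&y^*\\0&x&y&1\end{pmatrix}.$$

It is positive definite if and only if $I-KK^*>0$ and the Schur complement

$$1-xx^*-y(I-KK^*)^{-1}y^*=1-h$$

is positive. This proves Step 2.

**The axes.** At level $(i,0)$ the only new moment is $\mathcal L(z^i)$. It is determined by $u_{i,0}=\mathcal L(z^{2-i}\phi_{i-1,0}^2)$, in which it has a positive coefficient. An orthonormal basis of $zP_{i-2,0}$, followed by $\phi^r_{i-1,0}$ and $z\phi_{i-1,0}$, is a basis of $P_{i,0}$ with Gram matrix

$$I\oplus\begin{pmatrix}1&\bar u_{i,0}\\u_{i,0}&1\end{pmatrix}.$$

This is positive definite exactly when $|u_{i,0}|<1$. Level $(0,j)$ is symmetric.

If (1) holds, the induction thus produces a positive functional with the given parameters. Conversely, any positive functional with these parameters agrees with ours at each level by Step 1, and then satisfies (1) by Step 2. ∎

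## 3. Proof of Theorem B

### 3.1. A one-variable lemma

Parts (i) and (ii) below are a coordinate-free form of the classical matrix Bernstein–Szegő theorem [DGK]. We prove them by the iteration familiar from the Wold decomposition.

**Lemma.** *Let $W$ be a finite-dimensional complex vector space, and let $W_k$ be the space of $W$-valued polynomials in $z$ of degree at most $k$. Suppose $W_n$ has an inner product with $\|zf\|=\|f\|$ for $f\in W_{n-1}$. Put $\mathcal E=W_n\ominus zW_{n-1}$ and $\mathcal F=W_n\ominus W_{n-1}$.*

*(i) For $|\alpha|\le1$, evaluation at $\alpha$ maps $\mathcal E$ bijectively onto $W$. So $\|e(\alpha)\|_\alpha:=\|e\|$, for $e\in\mathcal E$, defines a Hilbert norm on $W$.*

*(ii) For every $f\in W_n$ we have $\|f\|^2=\int_{\mathbb T}\|f(\alpha)\|_\alpha^2\,d\sigma(\alpha)$.*

*(iii) For $|\alpha|=1$, evaluation at $\alpha$ also maps $\mathcal F$ unitarily onto $(W,\|\cdot\|_\alpha)$.*

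*Proof.* Write $f=Qf+zTf$ with $Qf\in\mathcal E$ and $Tf\in W_{n-1}$. Then $\|f\|^2=\|Qf\|^2+\|Tf\|^2$. If $Tf=\lambda f$ with $|\lambda|\ge1$, then $Qf=0$, so $f=\lambda zf$ and $f=0$. Hence $T^k\to0$ geometrically. Iterating the two identities gives

$$f(\alpha)=\sum_{k\ge0}\alpha^k(QT^kf)(\alpha)\quad(|\alpha|\le1),\qquad \|f\|^2=\sum_{k\ge0}\|QT^kf\|^2 .$$

So $e_\alpha=\sum_k\alpha^kQT^kf\in\mathcal E$ has the same value as $f$ at $\alpha$. Evaluation therefore maps $\mathcal E$ onto $W$, and (i) follows because $\dim\mathcal E=\dim W$. Since $\|f(\alpha)\|_\alpha=\|e_\alpha\|$, Parseval's identity gives (ii).

For (iii), let $f\in\mathcal F$ and choose $e\in\mathcal E$ with $e(\alpha)=f(\alpha)$. Then $e-f=(z-\alpha)g$ with $g\in W_{n-1}$, that is,

$$e-zg=f-\alpha g .$$

On each side the two terms are orthogonal, and $\|zg\|=\|\alpha g\|$. Hence $\|f\|=\|e\|=\|f(\alpha)\|_\alpha$. Finally, $\dim\mathcal F=\dim W$. ∎

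### 3.2. If $K_{n,m}=0$, then $p$ is stable and (2) holds

Let $V_k$ be the space of polynomials in $w$ of degree at most $k$. Apply the lemma to $P_{n,m}$, with $W=V_m$, to obtain $\mathcal E$, $\mathcal F$ and $\|\cdot\|_\alpha$. Apply it to $P_{n,m-1}$, with $W=V_{m-1}$, to obtain $\mathcal E'$, $\mathcal F'$ and $\|\cdot\|'_\alpha$.

The hypothesis $K_{n,m}=0$ says that $\mathcal F'\perp P_{n-1,m}$, that is, $\mathcal F'\subset\mathcal F$. Counting dimensions and then reflecting, we get the orthogonal decompositions

$$\mathcal F=\mathbb C\phi_{n,m}\oplus\mathcal F',\qquad \mathcal E=\mathbb Cp\oplus w\mathcal E'.\tag{3}$$

Fix $|\alpha|=1$ and evaluate (3) at $z=\alpha$. For $g\in V_{m-1}$, the first decomposition and (iii) give $\|g\|_\alpha=\|g\|'_\alpha$. The second decomposition and (i) give $\|wg\|_\alpha=\|g\|'_\alpha$. They also show that $p(\alpha,\cdot)$ is a unit vector orthogonal to $wV_{m-1}$ in $(V_m,\|\cdot\|_\alpha)$.

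Thus $\|wg\|_\alpha=\|g\|_\alpha$, and *the lemma applies again*. This time we use the space $(V_m,\|\cdot\|_\alpha)$, the variable $w$, and $W=\mathbb C$. The role of $\mathcal E$ is played by $\mathbb Cp(\alpha,\cdot)$. Parts (i) and (ii) now say

$$p(\alpha,\beta)\ne0\quad(|\beta|\le1),\qquad \|g\|_\alpha^2=\int_{\mathbb T}\frac{|g(\beta)|^2}{|p(\alpha,\beta)|^2}\,d\sigma(\beta)\quad(g\in V_m).$$

Integrating over $\alpha$ and using (ii) in the variable $z$ gives

$$\|f\|^2=\int_{\mathbb T^2}\frac{|f|^2}{|p|^2}\,d\sigma\qquad(f\in P_{n,m}).$$

Polarization gives (2).

It remains to finish the proof of stability. We have shown that $p(\alpha,\beta)\neq0$ for $|\alpha|=1$ and $|\beta|\le1$. By the argument principle, the number of zeros of $p(\cdot,\beta)$ in the unit disk is the same for all $|\beta|\le1$. For $\beta=0$ this number is zero. Indeed, if $p(\alpha,0)=0$ with $|\alpha|<1$, then by (3) every element of $\mathcal E$ vanishes at $(\alpha,0)$, contradicting (i). So $p$ is stable. ∎

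### 3.3. The converse

Let $p\in P_{n,m}$ be stable, and put $q=z^nw^m\bar p$. On $L^2(\mathbb T^2)$ write

$$(f,g)=\int f\bar g\,d\sigma,\qquad \langle f,g\rangle=\int f\bar g\,|p|^{-2}d\sigma .$$

The *spectrum* of a function is the set of $(a,b)$ at which its Fourier coefficient is nonzero. We prove that every $f\in P_{n,m-1}\ominus P_{n-1,m-1}$ satisfies

$$\langle f,z^aw^b\rangle=0\qquad\text{for all }a<n,\ b\ge0.\tag{4}$$

In particular $f\perp P_{n-1,m}$, so $K_{n,m}=0$.

Let $S=\{(a,b):a\ge0,\ 0\le b<m\}$. Let $g$ be the part of the Fourier series of $f/|p|^2$ supported in $S$. Thus $\hat g(a,b)=\langle f,z^aw^b\rangle$ on $S$. Since $f\perp P_{n-1,m-1}$, the spectrum of $g$ lies in $\{a\ge n\}$.

Write $[\,\cdot\,]_+$ and $[\,\cdot\,]_-$ for the parts of a Fourier series with $b\ge0$ and $b<0$. Since $|p|=|q|$ on $\mathbb T^2$, we may define

$$F:=p\,[\bar pg]_+-q\,[\bar qg]_+=q\,[\bar qg]_--p\,[\bar pg]_- .$$

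Both $[\bar pg]_+$ and $[\bar qg]_+$ have spectrum in the quadrant $\{a,b\ge0\}$, and hence so does $F$. The second expression shows that the spectrum of $F$ lies in $\{b<m\}$. So it lies in $S$.

Let $\chi=z^aw^b$, where $b\ge0$ and either $a<n$ or $b<m$. By stability, $\chi/p$ has spectrum in the upper half-plane, and the spectrum of $\chi/q=z^{a-n}w^{b-m}/\bar p$ misses the quadrant. Therefore

$$\langle F,\chi\rangle=([\bar pg]_+,\chi/p)-([\bar qg]_+,\chi/q)=(\bar pg,\chi/p)=\hat g(a,b).$$

Taking $(a,b)\in S$ shows that $F-f$ is $\langle\cdot,\cdot\rangle$-orthogonal to all monomials from $S$. Its own spectrum lies in $S$, so $F=f$. Taking $a<n$ now gives (4). ∎

## 4. Two consequences

**Corollary C** (Fejér–Riesz factorization; [GW, Theorem 7.3]). *Let $R\in\Pi_{n,m}$ be strictly positive on $\mathbb T^2$. Then $R=|p|^2$ for a stable $p\in P_{n,m}$ if and only if $K_{n,m}=0$ for the measure $d\sigma/R$.*

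*Proof.* Necessity is the converse half of Theorem B. If $K_{n,m}=0$, apply (2) to $f=R$ and to $f=|p|^2$. For $\rho=R/|p|^2$ this gives $\int\rho\,d\sigma=\int\rho^{-1}d\sigma=1$. So $\int(\rho^{1/2}-\rho^{-1/2})^2d\sigma=0$, and $\rho=1$. ∎

This way of avoiding the maximum entropy principle is not new; compare [K10, GIK13].

**Corollary D** ([GW, Theorem 7.7]). *Let $\mu$ be a finite positive measure on $\mathbb T^2$ whose moment functional is positive at every level. Then $d\mu=|p|^{-2}d\sigma$ for a stable $p\in P_{n,m}$ if and only if:*

1. *$K_{n,j}=0$, $\tilde E_{n-1,j+1}=0$ and $u_{n,j+1}=0$ for $j\ge m$;*
2. *$K_{i,m}=0$, $E_{i,m-1}=0$ and $u_{i,m}=0$ for $i>n$;*
3. *$u_{\pm i,j}=0$ for $i>n$ and $j>m$.*

*Proof.* Let $d\mu=|p|^{-2}d\sigma$, and let $i\ge n$, $j\ge m$. Since $p\in P_{i,j}$, Theorem B gives $K_{i,j}=0$, and so $u_{-i,j}=0$.

Now let $i>n$. By (4) at level $(i-1,m)$ we have $z\Phi_{i-1,m-1}\perp P_{i-1,m-1}$, so $E_{i,m-1}=0$. Also $\langle z^aw^b,p\rangle=\int z^aw^b/p\,d\sigma=0$ if $a>0$ or $b>0$. Hence $\phi^r_{i-1,j}$ is a multiple of $p$, and $\bar u_{i,j}=\langle w\phi_{i,j-1},\phi^r_{i-1,j}\rangle=0$. The remaining conditions follow by symmetry.

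Conversely, assume conditions 1–3. Theorem B gives a stable $p$ such that $\mu$ and $|p|^{-2}d\sigma$ agree on $\Pi_{n,m}$. Both measures satisfy 1–3, so it suffices to show that these conditions determine all other moments.

Up to terms determined by the moments in $\Pi_{i-1,m-1}$, the matrix $E_{i,m-1}$ equals $\Lambda_{i-1,m-1}M\Lambda_{i-1,m-1}^{\mathsf T}$. Here $M$ is the Hankel matrix of the moments of $z^iw^b$, $|b|<m$. So the equations $E_{i,m-1}=0$ successively determine all moments in the strip $|b|<m$. The strip $|a|<n$ is symmetric. At every remaining level we have $u_{\pm i,j}=0$, and Step 1 of Section 2 determines the new moments. ∎

## Appendix. Agreement with the algorithm of [GW, §5]

Sections 2–4 do not use this appendix. We check that our quantities satisfy the equations that the algorithm solves, and that those equations determine them. The identities are those of [GW, §3]. We rederive them because we need some of them before positivity at the current level is known.

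**Expansions.** At a level $(i,j)$ where $\mathcal L$ is positive, put

$$A=\langle z\Phi_{i-1,j},\Phi\rangle,\quad \Gamma=\langle\Phi_{i,j-1},\Phi\rangle,\quad \Gamma^1=\langle w\Phi_{i,j-1},\Phi\rangle,\quad J=\langle\Phi,\Psi\rangle,\quad J^1=\langle\Phi^r,\Psi\rangle,$$

and $B=-\langle\Phi^r,\Phi\rangle$. In [GW], $J$ and $J^1$ are called $I_{i,j}$ and $I^1_{i,j}$. The definitions give

$$E^{\mathsf T}=E,\quad \tilde K=K^*,\quad \tilde K^1=K^{1\mathsf T},\quad \tilde J=J^*,\quad \tilde J^1=J^{1\mathsf T},\quad Je_1=e_1,\quad \tilde Je_1=e_1.$$

In each line below, the two columns on the right form an orthonormal basis of the orthogonal complement in $P_{i,j}$ of the space in brackets. The left side lies in that complement, and the line is its expansion. Columns with a negative index are empty, and (a), (f) require $i\ge1$.

$$\begin{array}{lrll}
\text{(a)}& z\Phi_{i-1,j}&=A\Phi+E\Phi^r_{i-1,j}&[zP_{i-2,j}]\\
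\text{(b)}& \Phi_{i,j-1}&=\Gamma\Phi+K\Psi_{i-1,j}&[P_{i-1,j-1}]\\
\text{(c)}& w\Phi_{i,j-1}&=\Gamma^1\Phi+K^1\Psi^r_{i-1,j}&[wP_{i-1,j-1}]\\
\text{(d)}& \Phi&=J\Psi+\Gamma^*\Phi_{i,j-1}&[P_{i-1,j-1}]\\
\text{(e)}& \Phi^r&=J^1\Psi+\Gamma^{1\mathsf T}\Phi^r_{i,j-1}&[zP_{i-1,j-1}]\\
\text{(f)}& \Phi^r&=-B\Phi+A^{\mathsf T}\Phi^r_{i-1,j}&[zP_{i-2,j}]
\end{array}$$

Comparing coefficients of $z^i$ in (a)–(c) gives

$$A=\Lambda_{i-1,j}\Lambda^{-1},\qquad \Gamma=\Lambda_{i,j-1}[\,0\ \ I\,]\Lambda^{-1}=:[\,0\ \ G\,],\qquad \Gamma^1=\Lambda_{i,j-1}[\,I\ \ 0\,]\Lambda^{-1}.\tag{5}$$

So $A$, $G$ and $\Gamma^1$ are upper triangular with positive diagonal. Pairing the reflection of (a) with $\Phi$ gives $B=\bar A^{-1}\bar EA$.

Now let $i,j\ge1$. Assume positivity, and agreement with the algorithm, at all lower levels. Let $\mathcal L$ be the Hermitian extension from Step 1. The next three paragraphs use (a)–(f) only at lower levels.

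**The matrices $K$ and $K^1$.** For $j\ge2$,

$$\begin{aligned}
\Gamma^1_{i,j-1}K&=\langle w\Phi_{i,j-2},\Psi_{i-1,j}\rangle=(K_{i,j-1}-K^1_{i,j-1}\tilde E^*_{i-1,j})(\tilde A^*_{i-1,j})^{-1},\\
\Gamma_{i,j-1}K^1&=\langle w\Phi_{i,j-2},\Psi^r_{i-1,j}\rangle=(K^1_{i,j-1}-K_{i,j-1}\tilde E_{i-1,j})(\tilde A^{\mathsf T}_{i-1,j})^{-1}.
\end{aligned}$$

The left equalities come from (c) and (b) at level $(i,j-1)$. The right ones come from the tilde form of (a) at level $(i-1,j)$, and from its reflection. With their tilde forms, these are [GW, (3.46)–(3.49)].

By (5), they determine all entries of $\Lambda_{i,j-1}^{-1}K(\tilde\Lambda^*_{i-1,j})^{-1}$ except the bottom right one, and all entries of $K^1$ except the top left one. Those two entries are $u_{-i,j}$ and $\bar u_{i,j}$, both here and in the algorithm.

**The matrices $E$ and $\tilde E$.** We have

$$\begin{aligned}
\Gamma_{i-1,j}E&=\langle z\Phi_{i-1,j-1},\Phi^r_{i-1,j}\rangle=A_{i,j-1}KJ^{1*}_{i-1,j}+E_{i,j-1}\bar\Gamma^1_{i-1,j},\\
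\Gamma^1_{i-1,j}E&=\langle zw\Phi_{i-1,j-1},\Phi^r_{i-1,j}\rangle=A_{i,j-1}K^1J^{\mathsf T}_{i-1,j}+E_{i,j-1}\bar\Gamma_{i-1,j}.
\end{aligned}$$

The left equalities come from (b) and (c) at level $(i-1,j)$. For the right ones, expand the first argument by (a) at level $(i,j-1)$. Expand the second by (e), respectively by the reflection of (d), at level $(i-1,j)$. The cross terms vanish.

By (5), the first row of $\Gamma^1_{i-1,j}$ stacked on $\Gamma_{i-1,j}$ is an invertible matrix. So these equations determine $E$, and this is the system [GW, (5.8)]. The same holds for $\tilde E$.

**The number $h$.** We have

$$N=J_{i,j-1}\tilde E\,J^{1\mathsf T}_{i,j-1}+\Gamma^*_{i,j-1}\Gamma^1_{i,j-1}+K^1\tilde B_{i-1,j}K^*.\tag{6}$$

The first two terms are $\langle w\Phi_{i,j-1},\Phi_{i,j-1}\rangle$, with the first argument expanded by (d) and the second by the reflection of (e), both at level $(i,j-1)$. The last term is $-\langle w\Phi_{i,j-1},\Psi_{i-1,j}\rangle K^*$, because $w\Phi_{i,j-1}-K^1\Psi^r_{i-1,j}$ is orthogonal to $P_{i-1,j}$.

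Suppose $\|K\|<1$, and let $G$ be the upper Cholesky factor with $GG^*=I-KK^*$. In [GW, (5.9)–(5.12)], the row $e_1^{\mathsf T}(H^2+K^1H^1)$ is obtained from the first row of the right side of (6), by substituting the solution for $\tilde E$ and multiplying by $(G^*)^{-1}$. It therefore equals $e_1^{\mathsf T}N(G^*)^{-1}$. The definition [GW, (5.14)],

$$H^3=(H^2+K^1H^1)(H^2+K^1H^1)^*+K^1K^{1*},$$

now gives $(H^3)_{11}=h$.

**Completing the level.** If $\|K\|<1$ and $h<1$, then $\mathcal L$ is positive on $\Pi_{i,j}$ by Step 2. So (a)–(f) hold at this level. From (a)–(c),

$$AA^*=I-EE^*,\qquad \Gamma\Gamma^*=I-KK^*,\qquad \Gamma^1\Gamma^*=N,\qquad (\Gamma^1)_{11}=\sqrt{1-h}.$$

Pair (d) with $\Psi_{i-1,j}$, and pair (f) with $\Psi$, using the tilde form of (d). This gives

$$J\tilde\Gamma^*=-\Gamma^*K,\qquad J^1=-BJ+A^{\mathsf T}J^1_{i-1,j}\tilde\Gamma .$$

The algorithm solves these equations and their tilde forms. Given the triangular shapes and $Je_1=e_1$, their solutions are unique. It then obtains $\Phi$ and $\Psi$ from (a) and its tilde form.

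At level $(i,0)$ the matrices $K,K^1,\Gamma,\Gamma^1$ are empty, and $E=u_{i,0}$, $J=e_1^{\mathsf T}$, $\tilde\Gamma=[\,0\ \ I\,]$. The formulas above give $A$ and $J^1$. Then (a) gives $\Phi$, the tilde form of (d) gives $\Psi$, and the tilde form of (5) gives $\tilde\Gamma^1$. Level $(0,j)$ is symmetric, and at level $(0,0)$ both constructions start from $\Phi=\Psi=u_{0,0}^{-1/2}$. This completes the induction. ∎
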